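# An elementary proof of the finiteness of closed arithmetic surface bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheetham-West, Lee and Miller proved that, for each $g\ge2$, the closed arithmetic hyperbolic surface bundles with fiber of genus $g$ fall into finitely many cyclic commensurability classes. We give a short proof of this theorem and of its extension to surface subgroups. It uses no Margulis lemma, classical or arithmetic, and no height gap theorem. Instead, one trace identity and one elementary inequality bound the degree of the trace field.

## 1. Introduction

All manifolds are orientable. Two surface bundles over the circle are *cyclically commensurable* if they have a common finite cyclic cover.

**Theorem 1.** *For each $g\ge2$ there are finitely many cyclic commensurability classes of closed arithmetic hyperbolic surface bundles with fiber of genus $g$.*

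Call a subgroup $\Delta<\mathrm{PSL}_2(\mathbb C)$ a *$g$-group* if it is isomorphic to the fundamental group of the closed surface of genus $g$, has no parabolic elements, and lies in some arithmetic lattice. The lattice may vary with $\Delta$, and may have torsion or cusps.

**Theorem 2.** *For each $g\ge2$ there are finitely many conjugacy classes of $g$-groups in $\mathrm{PSL}_2(\mathbb C)$.*

### Previous work

Bowditch, Maclachlan and Reid [BMR] proved both statements under a bound on the degree of the invariant trace field, and conjectured Theorem 1. Cheetham-West, Lee and Miller [CLM] supplied the degree bound and so proved Theorems 1 and 2. They also bounded the number of classes by $\exp(g^{3+o(1)})$.

Their degree bound rests on the arithmetic Margulis lemma of Frączyk, Hurtado and Raimbault [FHR], which in turn rests on Breuillard's height gap theorem [Br]. They combine it with Bers decompositions of cone surfaces, estimates for Margulis tubes and collars, and Dobrowolski's theorem.

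Zevenbergen has since noted that his theorem on arithmetic manifolds of bounded rank gives another route to Theorem 1 [Ze, Remark 1.1]. I have seen only excerpts of [Ze], so the detailed comparison here is with [CLM].

### What is new

The new step is Proposition 4. From two noncommuting elements we form three algebraic integers $x,y,z$ with
$$x+y+z=4$$
that are nonnegative at every real place. This forces the nonzero algebraic integer $x(x-1)y(y-1)z(z-1)$ to have absolute value at most $4/5$ at every real place. Its norm is at least $1$ in absolute value. So if the two elements are short, there are few real places.

This proves directly, with explicit constants, the case of the arithmetic Margulis lemma that the problem needs. A standard connectedness argument (Lemma 5) provides the two short elements, and replaces the pants, tubes and collars of [CLM].

The rest of the proof follows the strategy of [BMR] and is given in full. Beyond elementary hyperbolic geometry and algebraic number theory, Theorems 1 and 2 use only the two classical facts in Section 2. Section 6, which is not needed for finiteness, counts the choices in the proof and improves the bound of [CLM] to $\exp(g^{2+o(1)})$.

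### Sources of the ideas

Chen, Hurtado and Lee [CHL] reproved the height gap theorem by taking the norm of a trace expression that is small on the compact group. They obtain that expression from Thom's almost laws, and make it nonzero by escape from subvarieties. Our explicit polynomial needs neither.

Auxiliary polynomials of this kind appear in the work of Smyth [Sm] and Zagier [Za]. Maclachlan and Martin [MM] used the real conjugates of commutator traces to bound degrees for two-generator arithmetic groups. Equivariant Lipschitz maps are used, together with the arithmetic Margulis lemma, to prove finiteness for semi-arithmetic Fuchsian groups in [BCDT].

## 2. Two classical facts

We represent elements of $\mathrm{PSL}_2(\mathbb C)$ by matrices in $\mathrm{SL}_2(\mathbb C)$. Statements about traces apply to either choice of sign.

Let $\Gamma$ be an arithmetic lattice and $\Gamma^{(2)}$ the subgroup generated by its squares. The *invariant trace field* $k\subset\mathbb C$ is generated by the traces of $\Gamma^{(2)}$. Put $d=[k:\mathbb Q]$.

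**Fact A** [MR, Theorem 8.3.2]. *The embeddings of $k$ in $\mathbb C$ are the inclusion, its complex conjugate, and $d-2$ real embeddings. The traces of $\Gamma^{(2)}$ are algebraic integers, and every real embedding sends them into $[-2,2]$.*

The last assertion holds because the invariant quaternion algebra is ramified at the real places, where these traces become traces of unit quaternions.

**Fact B.** *Let $\Delta<\mathrm{PSL}_2(\mathbb C)$ be discrete, without parabolics, and isomorphic to the fundamental group of the closed surface of genus $g\ge2$. Then $\Delta$ acts on $\mathbb H^2$ as the deck group of a closed hyperbolic surface $X$ of genus $g$, in such a way that there is a $\Delta$-equivariant $1$-Lipschitz map $f\colon\mathbb H^2\to\mathbb H^3$.*

This is Thurston's existence of a pleated surface; see [CEG, §5.3]. It is also a special case of the main theorem of [DT]. It involves no arithmetic.

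A $g$-group is discrete, torsion-free and without parabolics, so its nontrivial elements are loxodromic. A loxodromic element $\gamma$ has $\operatorname{tr}\gamma\notin[-2,2]$. Its eigenvalues have absolute values $e^{\pm\ell(\gamma)/2}$, where $\ell(\gamma)>0$ is its translation length in $\mathbb H^3$. Hence
$$|\operatorname{tr}\gamma|\le2\cosh\frac{\ell(\gamma)}2\le 2\cosh\frac{\operatorname{dist}(q,\gamma q)}2\qquad\text{for all }q\in\mathbb H^3.\tag{1}$$

## 3. The degree bound

**Lemma 3.** *If $x,y,z\ge0$ and $x+y+z=4$, then*
$$|x(x-1)\,y(y-1)\,z(z-1)|\le\tfrac45 .$$

*Proof.* Assume $x\le y\le z$. If $y\le1$, the left side is at most $\frac14\cdot\frac14\cdot12=\frac34$.

If $y>1$, the AM–GM inequality gives $yz\le4$ and $(y-1)(z-1)\le(2-x)^2/4$. Put $s=|1-x|$. Then $s\in[0,1]$, since $x\le4/3$, and $x(2-x)=1-s^2$. So the left side is at most
$$x\,s\,(2-x)^2\le 2s(1-s^2)\le\frac4{3\sqrt3}<\frac45.\qquad\blacksquare$$

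**Proposition 4.** *Let $\Gamma$ be an arithmetic lattice whose invariant trace field has degree $d$. Let $a,b\in\Gamma$ be noncommuting elements such that every nontrivial element of $\langle a,b\rangle$ is loxodromic. If some point of $\mathbb H^3$ is moved at most $L$ by both $a$ and $b$, then*
$$(5/4)^{d-2}\le(2\cosh L)^{24}.$$

*Proof.* Fix matrices for $a$ and $b$, and put $c=bab^{-1}$. The three elements
$$a^2,\qquad ac=(ab)^2b^{-2},\qquad ac^{-1}=(ac)c^{-2}$$
lie in $\Gamma^{(2)}$, and they are all nontrivial. This is clear for $a^2$ and for the commutator $ac^{-1}$. If $ac$ were trivial, $b$ would conjugate $a$ to $a^{-1}$. It would then interchange the two fixed points of $a$ and so have order two, which is impossible. Thus all three elements have traces outside $[-2,2]$.

Define algebraic integers of $k$ by
$$x=2+\operatorname{tr}(a^2),\qquad y=2-\operatorname{tr}(ac),\qquad z=2-\operatorname{tr}(ac^{-1}).$$
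None of them lies in $[0,4]$, so
$$P=x(x-1)\,y(y-1)\,z(z-1)$$
is a nonzero algebraic integer. Since $c+c^{-1}=(\operatorname{tr}c)I=(\operatorname{tr}a)I$, we have
$$\operatorname{tr}(ac)+\operatorname{tr}(ac^{-1})=(\operatorname{tr}a)^2=2+\operatorname{tr}(a^2).$$
In other words, $x+y+z=4$.

Let $\sigma$ be a real embedding of $k$. Then $\sigma(x),\sigma(y),\sigma(z)\ge0$ by Fact A, so $|\sigma(P)|\le4/5$ by Lemma 3.

The three elements are words of length at most four in $a^{\pm1},b^{\pm1}$. By (1), their traces have absolute value at most $2\cosh2L$. Each of the six factors of $P$ therefore has absolute value at most $2+2\cosh 2L=(2\cosh L)^2$. Hence
$$1\le|N_{k/\mathbb Q}(P)|=|P|^2\prod_{\sigma\text{ real}}|\sigma(P)|\le(2\cosh L)^{24}\,(4/5)^{d-2}.\qquad\blacksquare$$

From now on fix $g\ge2$, and define $r>0$ by $\cosh r=2g$.

**Lemma 5.** *Let $X=\mathbb H^2/\Delta$ be a closed hyperbolic surface of genus $g$. Some point $p\in\mathbb H^2$ is moved less than $2r$ by each of two noncommuting elements $a,b\in\Delta$.*

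*Proof.* An open disc of radius $r$ has area $2\pi(2g-1)$, which exceeds the area $4\pi(g-1)$ of $X$. It therefore does not inject into $X$. So for every $p\in\mathbb H^2$ the set
$$S(p)=\{\gamma\in\Delta\setminus\{1\}:\operatorname{dist}(p,\gamma p)<2r\}$$
is nonempty.

Suppose that for every $p$ the elements of $S(p)$ commute. They then share an axis $A(p)\subset\mathbb H^2$. An element of $S(p)$ also belongs to $S(p')$ for all $p'$ near $p$. Thus $A(p)$ is locally constant in $p$, and hence constant. Since $A(\gamma p)=\gamma A(p)$, this geodesic is $\Delta$-invariant. The distance to it descends to an unbounded continuous function on the compact surface $X$, a contradiction. $\blacksquare$

**Corollary 6.** *If an arithmetic lattice contains a $g$-group, its invariant trace field has degree*
$$d\le D:=2+216\log(4g).$$

*Proof.* Take $X$ and $f$ from Fact B, and $p,a,b$ from Lemma 5. Then $a$ and $b$ move $f(p)$ less than $2r$. Since $2\cosh2r\le(2\cosh r)^2=(4g)^2$, Proposition 4 gives $(5/4)^{d-2}\le(4g)^{48}$. Finally, $48/\log(5/4)<216$. $\blacksquare$

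## 4. Proof of Theorem 2

**Step 1: there are finitely many traces of bounded size.** For $B\ge2$, let $\mathcal T(B)$ be the set of numbers $t$ with $|t|\le B$ that occur as the trace of an element $\gamma$ of some $g$-group.

Given such a $t$, let $k$ be the invariant trace field of an arithmetic lattice containing that group. Then $t^2=2+\operatorname{tr}(\gamma^2)$ is an algebraic integer of $k$, and the real embeddings send it into $[0,4]$. So $t$ is a root of the monic polynomial
$$\prod_{\sigma\colon k\to\mathbb C}\bigl(T^2-\sigma(t^2)\bigr)\in\mathbb Z[T].$$
By Corollary 6, its degree is at most $2D$. Its coefficients have absolute value at most
$$\prod_\sigma\bigl(1+|\sigma(t^2)|\bigr)\le5^{d-2}(1+B^2)^2\le5^DB^4 .$$
There are finitely many such polynomials, so $\mathcal T(B)$ is finite.

The trace of $\gamma$ determines $\ell(\gamma)$, and $\ell(\gamma)\le1$ implies $\operatorname{tr}\gamma\in\mathcal T(3)$ by (1). Hence there is $\varepsilon\in(0,1]$, depending only on $g$, such that $\ell(\gamma)\ge\varepsilon$ for every nontrivial element $\gamma$ of every $g$-group.

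**Step 2: there are short generators.** Let $\Delta$ be a $g$-group. Take $X,f$ from Fact B and $p,a,b$ from Lemma 5. Since $f$ is equivariant and $1$-Lipschitz, every nontrivial element of $\Delta$ moves every point of $\mathbb H^2$ at least $\varepsilon$. So every open disc of radius $\varepsilon/2$ in $X$ is embedded, and has area at least $\pi\varepsilon^2/4$.

Center such discs at intervals of $\varepsilon$ along a minimizing geodesic that realizes the diameter of $X$. They are disjoint, and there are at least $\operatorname{diam}(X)/\varepsilon$ of them. Comparing areas gives $\operatorname{diam}(X)\le16g/\varepsilon$.

The side pairings of the Dirichlet polygon centered at $p$ generate $\Delta$, and each moves $p$ at most $2\operatorname{diam}(X)$. The boundary of the polygon projects to a graph in $X$ whose complement is a disc. Say it has $V$ vertices and $E$ edges, one edge for each pair of sides. Every vertex has valence at least three, so
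$$2-2g=V-E+1\le1-E/3,$$
and $E\le6g-3$.

Allowing repetitions, $\Delta$ thus has generators $\gamma_1,\dots,\gamma_{6g}$ that move $p$ at most $32g/\varepsilon$. The same bound holds for $a$ and $b$, because $2r\le2\log(4g)\le32g$. Applying (1) at $f(p)$, we find that the $24g+3$ numbers
$$\operatorname{tr}a,\ \ \operatorname{tr}b,\ \ \operatorname{tr}ab,\qquad\operatorname{tr}\gamma_i,\ \ \operatorname{tr}a\gamma_i,\ \ \operatorname{tr}b\gamma_i,\ \ \operatorname{tr}ab\gamma_i\quad(1\le i\le6g)\tag{2}$$
all lie in the finite set $\mathcal T(B_0)$, where $B_0=2\cosh(48g/\varepsilon)$.

**Step 3: the list (2) determines $\Delta$ up to conjugacy.** Conjugate so that $a=\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Then $\operatorname{tr}a$ determines $\lambda$. For any matrix $m$, the numbers $\operatorname{tr}m$ and $\operatorname{tr}am$ determine the diagonal entries of $m$. So (2) determines the diagonal entries of $b$, $\gamma_i$ and $b\gamma_i$.

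Both off-diagonal entries of $b$ are nonzero, since otherwise the loxodromic element $aba^{-1}b^{-1}$ would have trace $2$. Conjugating by a diagonal matrix, we arrange that $b_{12}=1$. Then $\det b=1$ determines $b_{21}$. For $m=\gamma_i$, the equations
$$(bm)_{11}=b_{11}m_{11}+b_{12}m_{21},\qquad(bm)_{22}=b_{21}m_{12}+b_{22}m_{22}$$
now determine $m_{21}$ and $m_{12}$.

Thus (2) determines all the generators in this normalization. There are therefore at most $|\mathcal T(B_0)|^{24g+3}$ conjugacy classes of $g$-groups. $\blacksquare$

## 5. Proof of Theorem 1

Let $\mathbb H^3/\Gamma$ be a closed arithmetic surface bundle with fiber of genus $g$. Its fiber group $\Delta$ is normal in $\Gamma$, with $\Gamma/\Delta\cong\mathbb Z$. Since $\Gamma$ is cocompact, it has no parabolics, so $\Delta$ is a $g$-group. By Theorem 2, it suffices to show that two such bundles $\mathbb H^3/\Gamma$ and $\mathbb H^3/\Gamma'$ with the same fiber group $\Delta$ are cyclically commensurable.

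The normalizer $N$ of $\Delta$ in $\mathrm{PSL}_2(\mathbb C)$ is discrete. To see this, take $a,b\in\Delta$ as above; by Step 3 their four fixed points are distinct. Suppose $h_j\in N$ tends to $1$. Since $\Delta$ is discrete, $h_j$ commutes with $a$ and $b$ for large $j$. It then fixes the attracting and repelling fixed points of both, so $h_j=1$.

The discrete group $N$ contains the lattices $\Gamma$ and $\Gamma'$, so each has finite index in $N$. Hence $\Gamma\cap\Gamma'$ has finite index in both. Since it contains $\Delta$, it is normal in both, with finite cyclic quotients. Thus $\mathbb H^3/(\Gamma\cap\Gamma')$ is a common finite cyclic cover. $\blacksquare$

## 6. The effective bound

**Theorem 7.** *As $g\to\infty$, the numbers of classes in Theorems 1 and 2 are at most*
$$\exp\bigl(O(g^2\log g\,(\log\log g)^3)\bigr),$$
*with an effectively computable implied constant.*

*Proof.* We need an explicit value of $\varepsilon$. As in [BMR] and [CLM], we use Dobrowolski's theorem [Do], in the following weakened form. There is an effective $c_0>0$ such that, for $n\ge2$, every nonzero algebraic integer $\mu$ of degree at most $n$ that is not a root of unity satisfies
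$$\log M(\mu)\ge c_0/(\log n)^3 .$$
Here $M(\mu)$ is the product of the absolute values of the conjugates of $\mu$ outside the unit circle.

Let $\gamma$ be a nontrivial element of a $g$-group, and let $\mu$ be the eigenvalue of $\gamma^2$ with $|\mu|=e^{\ell(\gamma)}>1$. Then $\mu$ is a root of
$$\prod_{\sigma\colon k\to\mathbb C}\bigl(T^2-\sigma(\operatorname{tr}(\gamma^2))\,T+1\bigr)\in\mathbb Z[T].$$
This monic polynomial has degree at most $2D$. By Fact A, its only roots outside the unit circle are $\mu$ and $\bar\mu$. Hence
$$2\ell(\gamma)\ge\log M(\mu)\ge c_0/(\log2D)^3 .$$
So we may take $1/\varepsilon=O((\log D)^3)$, which gives $\log B_0=O(g(\log D)^3)$.

Counting the polynomials in Step 1 gives $\log|\mathcal T(B_0)|=O(D^2+D\log B_0)$. By Sections 4 and 5, both numbers of classes are at most $|\mathcal T(B_0)|^{24g+3}$. Since $D=O(\log g)$, the theorem follows. $\blacksquare$

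## References

[BCDT] M. Belolipetsky, G. Cosac, C. Dória and G. Teixeira Paula, *Geometry and arithmetic of semi-arithmetic Fuchsian groups*, J. London Math. Soc. (2025).

[BMR] B. H. Bowditch, C. Maclachlan and A. W. Reid, *Arithmetic hyperbolic surface bundles*, Math. Ann. 302 (1995), 31–60.

[Br] E. Breuillard, *A height gap theorem for finite subsets of $\mathrm{GL}_d(\overline{\mathbb Q})$ and nonamenable subgroups*, Ann. of Math. 174 (2011), 1057–1110.

[CEG] R. D. Canary, D. B. A. Epstein and P. Green, *Notes on notes of Thurston*, in London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 3–92.

[CHL] L. Chen, S. Hurtado and H. Lee, *A height gap in $\mathrm{GL}_d(\overline{\mathbb Q})$ and almost laws*, Groups Geom. Dyn. 19 (2025), 899–912.

[CLM] T. Cheetham-West, H. Lee and N. Miller, *Finiteness of closed arithmetic hyperbolic surface bundles*, arXiv:2609.28188 (2026).

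[Do] E. Dobrowolski, *On a question of Lehmer and the number of irreducible factors of a polynomial*, Acta Arith. 34 (1979), 391–401.

[DT] B. Deroin and N. Tholozan, *Dominating surface group representations by Fuchsian ones*, Int. Math. Res. Not. (2016), 4145–4166; arXiv:1311.2919.

[FHR] M. Frączyk, S. Hurtado and J. Raimbault, *Topological complexity of arithmetic locally symmetric spaces*, Invent. Math. 244 (2026), 143–164.

[MM] C. Maclachlan and G. J. Martin, *2-generator arithmetic Kleinian groups*, J. Reine Angew. Math. 511 (1999), 95–117.

[MR] C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Math. 219, Springer, 2003.

[Sm] C. J. Smyth, *The mean values of totally real algebraic integers*, Math. Comp. 42 (1984), 663–681.

[Za] D. Zagier, *Algebraic numbers close to both 0 and 1*, Math. Comp. 61 (1993), 485–491.

[Ze] M. Zevenbergen, *Arithmetic hyperbolic manifolds with bounded rank*, arXiv:2610.18841 (2026).
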